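# Exact bounds on the maximum volume of collapsing structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The volume of a cosmic structure at vanishing averaged expansion has been proposed as a symmetry-free test of cosmological models. The available prediction, $V=M/[\varrho_H(1+3/f)]$, with $\varrho_H$ the background density and $f$ the linear growth rate, rests on the relativistic Zel'dovich approximation. We show that it is not an upper bound, and replace it by an inequality that follows from the full non-linear equations. The structure may have any shape and any interior, provided that it is surrounded by irrotational dust. The correction involves a function of the surrounding density, which we prove to be optimal. In a periodic Newtonian universe, non-expanding structures with underdense surroundings obey the sharp bound $V\le(1-H/H_v)M/\varrho_H$, where $H_v$ is the Hubble rate of an empty void. For the Einstein–de Sitter background this replaces the turnaround density ratio 4 by 3. An isolated Newtonian dust overdensity of any shape obeys the original formula as a rigorous bound once $f$ is replaced by $f\delta_c$, with $\delta_c$ the spherical collapse threshold. Exact solutions show that no bound survives without a condition on the surroundings.

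## 1 Introduction

A cosmological model can be tested through the statistics of the structures it produces, or through limits that those structures are not allowed to exceed. The best known limit of the second kind is the maximum turnaround radius of a spherical mass $M$ in the $\Lambda$CDM model [1],

$$R_{\max}=(3GM/\Lambda)^{1/3}, \tag{1.1}$$

where we set the speed of light to one. Departures from sphericity have been treated for small deformations [2], for axial symmetry [3], and in N-body simulations [4].

To remove the symmetry altogether, Ostrowski and Delgado Gaspar [5], building on [6, 7], defined the turnaround by the vanishing of the averaged expansion. Closing the averaged Einstein equations with the relativistic Zel'dovich approximation (RZA), they found

$$V_{\rm RZA}=\frac{M}{\varrho_H\,(1+3/f)} . \tag{1.2}$$

Here $\varrho_H$ is the background density and $f$ is the linear growth rate. The formula is exact for the Szekeres class II solutions. It was proposed as an upper bound on the volume of any structure, and restated in [8]. To our knowledge, neither its error nor the sign of that error has been controlled, although an exclusion test needs both.

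In this paper we derive bounds that require no closure assumption. The main one, Eq. (3.2), adds to (1.2) an explicit integral over the density around the structure. It has two consequences of the same form as (1.2): a sharp bound for structures surrounded by voids, Eq. (3.5), and a bound for isolated overdensities of arbitrary shape, Eq. (3.10). We also give exact solutions that exceed (1.2) by an arbitrarily large factor.

Several ingredients are known. Our comparison argument is a variant of the collapse theorem of Bertschinger and Jain [9], which states that shear hastens the collapse of an irrotational element. Its empty limit is the bound on the expansion rate used in [10], and limits on void outflows were used as a cosmological test in [11]. The velocity–density relation of the spherical model was studied in [12, 13]. The averaging and volume-partitioning rules come from [14–17]. What we add is the resulting control of the turnaround volume, together with its optimality.

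The text is arranged as follows. Section 2 sets up the averaged equations and the comparison with homogeneous regions. The bounds are derived and evaluated in Sec. 3. In Sec. 4 we confront them with exact solutions, which establishes their sharpness. Section 5 summarizes the results and their limits.

## 2 Spatially averaged equations and comparison with Friedmann regions

The background is a Friedmann dust model with $\Lambda=3\lambda\ge0$ and any curvature. It starts from a big bang at time zero and is still expanding at the time $t$ of interest. Its scale factor is $a$, its Hubble rate is $H$, and its growing mode $q$ solves

$$\ddot q+2H\dot q-4\pi G\varrho_H q=0,\qquad f:=\frac{\dot q}{Hq}, \tag{2.1}$$

with $q\propto t^{2/3}$ at early times. The density contrast is $\delta=\varrho/\varrho_H-1$.

We call dust *regular* if it is irrotational and has been single-stream, with finite positive density, throughout $(0,t]$. In general relativity, $t$ is proper time and the slices are orthogonal to the flow. Unless stated otherwise, the equations hold in both Newtonian gravity and general relativity.

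For a regular element put $\ell=(4\pi G\varrho/3)^{-1/3}$, so that its expansion scalar is $\theta=3\dot\ell/\ell$. Raychaudhuri's equation reads

$$\ddot\ell=F(\ell)-\tfrac23\sigma^2\ell,\qquad F(\ell):=\lambda\ell-\ell^{-2}, \tag{2.2}$$

where $\sigma$ is the rate of shear. If $\ell_{\mathcal D}$ is defined in the same way from the volume-averaged density of a comoving domain $\mathcal D$, then [14, 15]

$$\ddot\ell_{\mathcal D}=F(\ell_{\mathcal D})+\tfrac13\mathcal Q_{\mathcal D}\ell_{\mathcal D},\qquad \mathcal Q_{\mathcal D}=\tfrac23\left(\langle\theta^2\rangle-\langle\theta\rangle^2\right)-2\langle\sigma^2\rangle . \tag{2.3}$$

### 2.1 Friedmann regions

By a *Friedmann region* we mean a solution $\xi(t;\epsilon)$ of $\ddot\xi=F(\xi)$ with

$$\dot\xi^2=2/\xi+\lambda\xi^2+\epsilon,\qquad \xi(0)=0 .$$

The background corresponds to one value $\epsilon=\epsilon_H$.

The derivative $\eta=\partial_\epsilon\xi$ starts as $\xi^2/10$ and obeys $\ddot\eta=F'(\xi)\eta$ with $F'>0$. It is therefore positive. At fixed $t$, $\xi$ increases smoothly with $\epsilon$, from zero (the region that recollapses at $t$) to infinity. Hence there is exactly one Friedmann region of age $t$ and density $\varrho>0$. We denote its Hubble rate by $h(\varrho)$, leaving $t$ implicit.

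The ratio $\chi=\eta/\xi$ satisfies $(\xi^2\dot\chi)^{\displaystyle\cdot}=3\chi/\xi$. Thus $\dot\chi>0$, and on the background $\chi\propto q$. Since $\partial_\epsilon h=\dot\chi$ and $\partial_\epsilon\ln\varrho=-3\chi$, we get

$$h'<0,\qquad h(\varrho_H)=H,\qquad 3\varrho_Hh'(\varrho_H)=-fH . \tag{2.4}$$

At low density, $h$ is fixed by the age integral

$$t=\int_0^1\left[h^2-\lambda(1-x^2)+\tfrac{8\pi G\varrho}{3}\left(x^{-1}-1\right)\right]^{-1/2}{\rm d}x .$$

For $h>\sqrt\lambda$ the right-hand side is continuous down to $\varrho=0$ and strictly decreasing in $h$. As $\varrho\to0$, its $h$-derivative stays finite, while its $\varrho$-derivative diverges like $-\int_0{\rm d}x/x$. Consequently

$$h(0^+)=H_v:=\sqrt\lambda\,\coth(\sqrt\lambda\,t),\qquad h'(0^+)=-\infty, \tag{2.5}$$

with $H_v=1/t$ when $\Lambda=0$.

Friedmann regions can also be labelled by their linear contrast $\delta_L=-3(\epsilon-\epsilon_H)\chi_H$, where $\chi_H$ is $\chi$ on the background. We write $\varrho_H/\varrho=J_s(\delta_L)$. This function is decreasing, has $J_s(0)=1$ and $J_s'(0)=-1$, and tends to zero at the collapse threshold $\delta_c$.

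### 2.2 Comparison

Let $\ell_1$ and $\ell_2$ be positive on $(0,t]$ and satisfy

$$\ddot\ell_1\ge F(\ell_1),\qquad \ddot\ell_2\le F(\ell_2),\qquad \ell_1(0^+)=0 .$$

Because $F'>0$, the difference $y=\ell_1-\ell_2$ obeys $\ddot y=cy+p$ with continuous $c>0$ and $p\ge0$.

Suppose first that $y(t)=0$ and $\dot y(t)\le0$. For $t'<t$,

$$y(t')=-\dot y(t)\,(t-t')+\int_{t'}^t(t''-t')\,(cy+p)\,{\rm d}t'' .$$

The kernel and sources of this Volterra equation are non-negative, so iteration gives $y\ge0$. But $y<\ell_1\to0$ as $t'\to0$, which forces $\dot y(t)=0$ and $p\equiv0$.

Suppose instead that $y>0$ at all sufficiently early times. Then $y(0^+)=0$, and $y$ is convex while it is positive, so it cannot return to zero. We have obtained two rules:

- **(C1)** If $\ell_1(t)=\ell_2(t)$, then $\dot\ell_1(t)\ge\dot\ell_2(t)$, with equality only if $\ell_1\equiv\ell_2$.
- **(C2)** If $\ell_1>\ell_2$ at all sufficiently early times, then $\ell_1>\ell_2$ on $(0,t]$.

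Take for $\ell_2$ a regular element, and for $\ell_1$ the Friedmann region that has the same density at time $t$. Equation (2.2) and (C1) give

$$\theta\le3h(\varrho), \tag{2.6}$$

with equality exactly when the element has evolved as a Friedmann region. No assumption on tidal fields or on the initial mode has been made.

Next, take for $\ell_1$ the union of two different Friedmann regions, with volume fractions $\nu$ and $1-\nu$. Its backreaction is $\mathcal Q=6\nu(1-\nu)(h_A-h_B)^2>0$. Comparing it through (C1) with the Friedmann region of the same mean density, we find

$$\nu h(\varrho_A)+(1-\nu)h(\varrho_B)>h\big(\nu\varrho_A+(1-\nu)\varrho_B\big). \tag{2.7}$$

Thus $h$ is *strictly convex*, for every admissible background.

We say that an element is in the *growing mode* if $J:=\varrho_H/\varrho=1-\delta_L+O(q^2)$ at early times, where $\delta_L\propto q$. We require this expansion to be locally uniform and differentiable in time.

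Compare such an element through (C2) with a Friedmann region of slightly smaller $\delta_L$. That region cannot recollapse while the element is regular. In the limit we obtain $\delta_L<\delta_c$ and $J\le J_s(\delta_L)$, which is the theorem of [9].

The union of two Friedmann regions has a $J$ and a $\delta_L$ equal to the mass-weighted means of those of its parts. Comparing it through (C2) with a Friedmann region of slightly larger $\delta_L$ shows that $J_s$ is convex. The tangent at the origin then gives $\delta_c\ge1$, and the chord from $0$ to $\delta_c$ gives

$$J\le J_s(\delta_L)\le1-\delta_L/\delta_c\qquad\text{for }\delta_L\ge0 . \tag{2.8}$$

### 2.3 Volume balance

For a comoving domain $\mathcal B$ with rest mass $M_{\mathcal B}$ and volume $V_{\mathcal B}$, define

$$w_{\mathcal B}:=\varrho_HV_{\mathcal B}-M_{\mathcal B},\qquad Y_{\mathcal B}:=\frac{\dot w_{\mathcal B}}{fH}-w_{\mathcal B}=M_{\mathcal B}-\varrho_HV_{\mathcal B}+\varrho_H\frac{\dot V_{\mathcal B}-3HV_{\mathcal B}}{fH}. \tag{2.9}$$

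Both quantities are additive over disjoint domains. The second measures how far the domain departs, on average, from the linear velocity–density relation.

Let $\Theta$ be the expansion tensor, $U=\Theta-H\mathbb 1$ its peculiar part, and ${\rm II}(U)=\frac12[({\rm tr}\,U)^2-{\rm tr}\,U^2]$. Integrating Raychaudhuri's equation gives

$$\ddot V_{\mathcal B}=\Lambda V_{\mathcal B}-4\pi GM_{\mathcal B}+2\int_{\mathcal B}{\rm II}(\Theta)\,{\rm d}V .$$

We insert ${\rm II}(\Theta)=3H^2+2H\,{\rm tr}\,U+{\rm II}(U)$ and use $3\ddot a/a=\Lambda-4\pi G\varrho_H$ to obtain

$$\ddot w_{\mathcal B}+2H\dot w_{\mathcal B}-4\pi G\varrho_Hw_{\mathcal B}=S_{\mathcal B}:=2\varrho_H\int_{\mathcal B}{\rm II}(U)\,{\rm d}V . \tag{2.10}$$

Together with (2.1), this says that $(a^2\dot q\,Y_{\mathcal B})^{\displaystyle\cdot}=a^2qS_{\mathcal B}$. For growing-mode data $a^2\dot q\,Y_{\mathcal B}$ vanishes initially, so

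$$Y_{\mathcal B}=\frac1{a^2\dot q}\int_0^ta^2q\,S_{\mathcal B}\,{\rm d}t' . \tag{2.11}$$

In Newtonian gravity the source is a flux [14]. In terms of the peculiar velocity $\mathbf u$,

$$S_{\mathcal B}=\varrho_H\oint_{\partial\mathcal B}\big[\mathbf u\,(\nabla\!\cdot\!\mathbf u)-(\mathbf u\!\cdot\!\nabla)\mathbf u\big]\cdot{\rm d}\mathbf A . \tag{2.12}$$

In this form, (2.10) requires dust only near $\partial\mathcal B$. To see this, extend the velocity $\mathbf v$ smoothly inward in any way. Then $\ddot V_{\mathcal B}=\int[\nabla\!\cdot\!\dot{\mathbf v}+2\,{\rm II}(\nabla\mathbf v)]\,{\rm d}V$, where the dot follows the flow. Both terms are boundary integrals, and the first equals $\Lambda V_{\mathcal B}-4\pi GM_{\mathcal B}$ by Gauss's law.

## 3 Turnaround condition

Let the structure be a comoving domain $\mathcal D$ of mass $M$ and volume $V$, not necessarily connected. As in [5, 6], it is at turnaround when $\dot V=0$.

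We place $\mathcal D$ in a cell $\mathcal B$ of finite volume and assume that the *environment* $\mathcal E=\mathcal B\setminus\mathcal D$ is regular dust. The interior of $\mathcal D$ is unrestricted and may contain multi-stream flow, gas and virialized haloes. In general relativity, its volume is measured on any slicing that extends that of the environment.

Define

$$g(\delta):=\delta+\frac{3\,[\,h((1+\delta)\varrho_H)-H\,]}{fH}. \tag{3.1}$$

By (2.4) and (2.7), $g$ is strictly convex with $g(0)=g'(0)=0$, and $g(\delta)<\delta$ for $\delta>0$. In the Einstein–de Sitter (EdS) model, $g(-1)=\frac12$, and the spherical velocity–density relation [12, 13] gives $g=\frac4{21}\delta^2+O(\delta^3)$.

From (2.9) and (2.6),

$$Y_{\mathcal E}=\varrho_H\int_{\mathcal E}\left(\delta+\frac{\theta-3H}{fH}\right){\rm d}V\le\varrho_H\int_{\mathcal E}g(\delta)\,{\rm d}V .$$

For the structure itself,

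$$Y_{\mathcal D}=M-(1+3/f)\,\varrho_HV+\frac{\varrho_H\dot V}{fH}.$$

Since $Y_{\mathcal D}+Y_{\mathcal E}=Y_{\mathcal B}$, we reach our main inequality. *Every structure with $\dot V\le0$ and a regular environment satisfies*

$$\boxed{\;\left(1+\frac3f\right)\varrho_HV\le M+\varrho_H\int_{\mathcal E}g(\delta)\,{\rm d}V-Y_{\mathcal B}\;} \tag{3.2}$$

*Equality holds exactly when $\dot V=0$ and every element of the environment has evolved as a Friedmann region.* For an expanding structure, the inequality holds with $\varrho_H\dot V/(fH)$ added on the right.

The last term in (3.2) refers only to the cell as a whole. We call the cell *balanced* if

$$M_{\mathcal B}=\varrho_HV_{\mathcal B},\qquad \dot V_{\mathcal B}\ge3HV_{\mathcal B}. \tag{3.3}$$

Then $Y_{\mathcal B}\ge0$ and the term can be dropped. There are two important cases.

- A periodic Newtonian box, or a Newtonian cell whose boundary lies in the unperturbed Hubble flow, is balanced with $Y_{\mathcal B}=0$.
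- For a spatially closed relativistic universe, take as background the Friedmann region with the same mean density and age, assumed to be expanding. The universe is balanced if its averaged expansion rate is at least $H$. By (C1), this is so for regular dust with a simultaneous big bang and non-negative global backreaction.

For a balanced cell, (3.2) bounds the volume by the mass, the background and the density of the environment *at the same time*. Neither the initial conditions nor the shear history appear.

### 3.1 Structures surrounded by voids

Consider a balanced cell and a structure with $\dot V\le0$. Suppose that $\delta\ge-b$ in the environment, where $0<b\le1$. The choice $b=1$ imposes no restriction. Put

$$f_b:=\frac{3\,[\,h((1-b)\varrho_H)-H\,]}{bH}. \tag{3.4}$$

By strict convexity, $f_b$ increases strictly from $f$ at $b\to0$ to $f_1=3(H_v-H)/H$.

Write $\delta_\pm=\max(\pm\delta,0)$, and let $M_+=\varrho_H\int_{\mathcal E}\delta_+\,{\rm d}V$ be the excess mass left outside the structure. Equation (2.6) gives $\theta-3H\le f_bH\delta_-$. This follows from the convexity of $h$ where $\delta<0$, and from its monotonicity where $\delta\ge0$.

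The two conditions (3.3) imply

$$3HV\le\int_{\mathcal E}(\theta-3H)\,{\rm d}V,\qquad \varrho_H\int_{\mathcal E}\delta_-\,{\rm d}V=M+M_+-\varrho_HV .$$

Combining these relations, we find that *in a balanced cell*

$$\boxed{\;V\le\frac{M+M_+}{\varrho_H\,(1+3/f_b)}\le\left(1-\frac H{H_v}\right)\frac{M+M_+}{\varrho_H}\;} \tag{3.5}$$

If the environment is nowhere overdense, then $M_+=0$, and the last expression depends only on the mass, the redshift and the background. In the EdS model $H_v=3H/2$, so the mean density of the structure is at least $3\varrho_H$. Formula (1.2) is the limit of infinitely shallow voids. We show in Sec. 4.2 that the constants in (3.5) cannot be improved.

### 3.2 Isolated overdensities

We now replace the condition on the present environment by one on the initial data. In this subsection gravity is Newtonian, and the environment is all of space outside $\mathcal D$. We call $\mathcal D$ an *isolated overdensity* if:

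1. The flow starts in the growing mode, with $\delta_L\ge0$ in $\mathcal D$ and $\delta_L=0$ outside.
2. The environment is regular.
3. Space is exhausted by comoving cells $\mathcal B_n$ with $|S_{\mathcal B_n}|\le\varepsilon_n\dot q^2$ on $(0,t]$, where $\varepsilon_n\to0$.

The third condition excludes tides imposed from infinity. It follows from (2.12) for the usual fall-off $|\mathbf u|\le Ca\dot q\,x^{-2}$ and $|\nabla\mathbf u|\le C\dot q\,x^{-3}$, with $x$ the comoving distance. It also holds for a plane slab that is periodic in two directions, for which $S=0$. The shape of $\mathcal D$ and its initial profile are arbitrary.

The homogeneous solutions of (2.10) are $q$ and $H$, with Wronskian proportional to $a^{-2}$. Since $a^2H\dot q^2\sim t^{-1/3}$ is integrable at the origin, variation of constants yields

$$w_{\mathcal B_n}=-M\bar\delta_L+O(\varepsilon_n),\qquad Y_{\mathcal B_n}=O(\varepsilon_n), \tag{3.6}$$

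where $\bar\delta_L$ is the mass-weighted mean of $\delta_L$ over $\mathcal D$.

Outside $\mathcal D$, Eq. (2.8) gives $\delta\ge0$. With $j:=\varrho_HV/M$, the first relation in (3.6) becomes, as $n\to\infty$,

$$\frac{\varrho_H}M\int_{\mathcal E}\delta\,{\rm d}V=j-1+\bar\delta_L\ge0 . \tag{3.7}$$

Let $\delta_m$ be the supremum of $\delta$ in the environment at time $t$, and set

$$\gamma:=g(\delta_m)/\delta_m\in[0,1].$$

We take $\gamma=0$ if $\delta_m=0$, and $\gamma=1$ if $\delta_m=\infty$. Convexity gives $g(\delta)\le\gamma\delta$ throughout the environment. For $\dot V\le0$, Eqs. (3.2), (3.6) and (3.7) then lead to

$$(1+3/f)\,j\le1+\gamma\,(j-1+\bar\delta_L). \tag{3.8}$$

This remains true after shell crossing inside $\mathcal D$.

Replacing $\gamma$ by $1$ gives $j\le f\bar\delta_L/3$, while (3.7) gives $j\ge1-\bar\delta_L$. Therefore

$$\bar\delta_L\ge\frac3{3+f}. \tag{3.9}$$

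The right-hand side is the turnaround threshold of a plane slab. For a given mean initial amplitude, *no isolated overdensity turns around earlier than a pancake*. This complements [9], where the sphere is the slowest configuration for a single element.

Finally, assume as in [5] that the structure itself is regular dust. The mass-weighted mean of $J$ over $\mathcal D$ is $j$, so (2.8) gives $\bar\delta_L\le\delta_c(1-j)$. Inserting this into (3.8) removes the initial amplitude:

$$\frac{3j}f\le(1-j)\,[\,1+\gamma(\delta_c-1)\,].$$

Hence *every regular isolated overdensity with $\dot V\le0$ obeys*

$$\boxed{\;V\le\frac M{\varrho_H\,(1+3/f_*)}\le\frac M{\varrho_H\,\big(1+3/(f\delta_c)\big)},\qquad f_*:=f\,[\,1+\gamma(\delta_c-1)\,]\;} \tag{3.10}$$

The second bound involves only the mass, the redshift and the background. The first tends to (1.2) as $\delta_m\to0$.

It is natural to choose $\mathcal D$ so that it contains all contracting matter. Then $\theta\ge0$ outside, and (2.6) gives $1+\delta_m\le\Delta_s$. Here $\Delta_s$ is the top-hat turnaround ratio, defined by $h(\Delta_s\varrho_H)=0$. In that case

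$$\gamma\le1-\frac3{f\,(\Delta_s-1)} . \tag{3.11}$$

### 3.3 Some numerical values

For a flat background with $\Omega_\Lambda=\Omega_\Lambda(z)$, the age formula gives

$$\frac{H_v}H=\sqrt{\Omega_\Lambda}\,\coth\!\left(\tfrac23\,{\rm artanh}\sqrt{\Omega_\Lambda}\right).$$

The table lists the density ratio $M/(\varrho_HV)$ implied by each formula. For $\Lambda$CDM we use $\Omega_{m0}=0.315$, as in [5], and $\delta_c\simeq1.68$.

| | EdS | $z=1$ | $z=0$ |
|---|---|---|---|
| $f$ | 1 | 0.877 | 0.527 |
| $H_v/H$ | 3/2 | 1.437 | 1.260 |
| RZA estimate (1.2) | 4 | 4.4 | 6.7 |
| Sharp lower bound (3.5), $b=1$, $M_+=0$ | 3 | 3.3 | 4.8 |
| Lower bound (3.10), any $\gamma$ | 2.8 | 3.0 | 4.4 |
| Spherical lower bound (1.1) | 0 | 0.5 | 4.3 |

In the EdS model, $\Delta_s=9\pi^2/16$ and $\delta_c=\frac3{20}(12\pi)^{2/3}$. Equation (3.11) then gives $\gamma\le0.341$, and (3.10) becomes $M/(\varrho_HV)\ge3.43$. A plane slab has the ratio 4. For isolated overdensities with non-contracting surroundings, the largest possible volume is thus determined to within 17%.

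### 3.4 Applications

A measured volume larger than (1.2) does not exclude a background model. A violation of (3.2), (3.5) or (3.10) does, provided that the stated conditions hold.

A periodic N-body box is a balanced cell. If all multi-stream regions are assigned to $\mathcal D$, the continuum dynamics must satisfy (3.2), with the $\dot V$ term retained, at every time.

In a balanced relativistic universe, (3.5) applies to the union of the zero-average-expansion regions that Wiltshire [18] uses to define finite infinity, as long as the dust between them is regular.

## 4 Discussion and comparison with exact cases

### 4.1 The RZA formula and Szekeres class II

Choose $\mathcal B=\mathcal D$, filled with regular growing-mode dust. At turnaround, (2.9) and (2.11) give the exact relation

$$V=V_{\rm RZA}\left(1-\frac1{Ma^2\dot q}\int_0^ta^2q\,S_{\mathcal D}\,{\rm d}t'\right). \tag{4.1}$$

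This identifies the term that is absent from (1.2). For a given domain, the RZA volume is an upper bound if and only if the integral in (4.1) is non-negative.

In the Szekeres class II models, $U$ has only one non-zero eigenvalue. Hence $S_{\mathcal D}=0$, which explains the exact agreement found in [5].

The same is true of the Newtonian plane slab, for which $J=1-\delta_L$. Its environment has $\delta=0$. A slab with $\bar\delta_L=3/(3+f)$ and $\max\delta_L<1$ is regular, and gives equality in (3.9) and in the first bound of (3.10).

### 4.2 Lemaître–Tolman–Bondi models

The Lemaître–Tolman–Bondi solutions with a simultaneous big bang are growing-mode solutions. They can be written as

$${\rm d}s^2=-{\rm d}t^2+\frac{R'^2\,{\rm d}m^2}{1+\epsilon m^{2/3}}+R^2{\rm d}\Omega^2,\qquad R=m^{1/3}\xi\big(t;\epsilon(m)\big),\qquad 4\pi G\varrho=\frac1{R^2R'} . \tag{4.2}$$

Here $m/G$ is the enclosed active mass and $R'=\partial_mR$. The same $R$, $\varrho$ and $\theta$ describe a Newtonian solution, with the Euclidean volume element. The rescaling $R\to sR$, $m\to s^3m$ preserves $\varrho$ and $\theta$ and makes $\epsilon m^{2/3}$ of order $s^2$. Every bounded Newtonian example therefore has a relativistic counterpart, whose masses and volumes differ by a relative amount $O(s^2)$.

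Following the idea of [19], we prescribe the density profile at time $t$. Any smooth positive profile that is uniform near the centre fixes an increasing $R(m)$, and hence $\epsilon(m)$ by Sec. 2.1.

No shells have crossed earlier. Indeed,

$$\ddot R'=(\lambda+2m/R^3)\,R'-R^{-2},$$

while $R'$ vanishes at the big bang and is positive at $t$. If $R'$ were non-positive in between, it would have a non-positive interior minimum. The equation gives $\ddot R'<0$ there, which is impossible.

#### 4.2.1 Sharpness of the bounds

We use void–wall configurations, similar to those of [20], starting with the Newtonian case. Take a uniform ball of volume $V_1$ and contrast $-b$, with $0<b<1$. Its Hubble rate is $h_1=h((1-b)\varrho_H)$.

Surround it with a shell $\mathcal D$ whose outer sphere encloses the volume $V_2=V_1h_1/H$ and the mass $\varrho_HV_2$. Let the density equal $\varrho_H$ near and beyond that sphere. The exterior is then the unperturbed background, so the configuration fits into a periodic box. It is balanced and has $M_+=0$.

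For the shell,

$$\dot V=3HV_2-3h_1V_1=0,\qquad V=\tfrac13bf_bV_1,\qquad M=\varrho_H(V+bV_1),$$

and therefore

$$\frac M{\varrho_HV}=1+\frac3{f_b}<1+\frac3f . \tag{4.3}$$

The first bound in (3.5) is attained for every $b<1$, and the second is approached as $b\to1$. The volume exceeds (1.2) by a factor that approaches $4/3$ in the EdS model and $1.38$ in $\Lambda$CDM today.

This turnaround is a true maximum whenever $\dot H\le0$, in particular for flat backgrounds. The void has $J>1$ and $\dot J>0$, and (2.10) gives $\ddot J+2H\dot J>0$. The ratio $\dot V_1/\dot V_2$ is proportional to $J+\dot J/(3H)$, whose derivative is

$$\frac1{3H}\left[\ddot J+2H\dot J+\left(H-\frac{\dot H}H\right)\dot J\right]>0 .$$

Thus $\dot V=\dot V_2-\dot V_1$ changes sign once, from positive to negative.

In general relativity, $\dot V=0$ is restored by a relative shift $O(s^2)$ of the outer boundary within the homogeneous zone. Equation (4.3) then holds up to $O(s^2)$, so (1.2) is still exceeded. Inequality (3.2) is an exact equality, because the environment consists of Friedmann regions.

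Equality can also be reached with an overdensity in the environment. Take a uniform core of any contrast $\delta>0$, with a compensating shell. That shell expands, since $V_2>V_1$ and $h<H$. Add a disjoint compensated void with $V_1<V_2<V_1h_1/H$, whose shell contracts. Scale the two so that the union of the shells has $\dot V=0$. Equation (3.2) is again an equality.

It follows that *the function $g$ in (3.2) cannot be lowered at any $\delta>-1$*.

#### 4.2.2 Necessity of a condition on the environment

Let $\bar\varrho=3m/(4\pi GR^3)$. In the solution (4.2) we have $\dot R=Rh(\bar\varrho)$ and $R\,\partial_R\bar\varrho=3(\varrho-\bar\varrho)$. Hence, exactly in both theories,

$$\theta=\frac{2\dot R}R+\partial_R\dot R=3\left[h(\bar\varrho)+(\varrho-\bar\varrho)\,h'(\bar\varrho)\right].$$

The expansion vanishes where the local density equals

$$\varrho_*(\bar\varrho)=\bar\varrho-\frac{h(\bar\varrho)}{h'(\bar\varrho)} . \tag{4.4}$$

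For $\bar\varrho=\varrho_H$ this is the RZA value $(1+3/f)\varrho_H$. However, (2.5) shows that $\varrho_*\to0$ as $\bar\varrho\to0$.

Choose a small $\bar\varrho$, impose $\varrho=\varrho_*(\bar\varrho)$ on a short radial interval, and complete the profile smoothly. On that interval the condition is an ordinary differential equation for $\bar\varrho(R)$. The resulting spacetime has a regular growing-mode past and contains an open shell with $\theta\equiv0$.

Any ball inside this shell has $\dot V=0$. It is at a local maximum of its volume, because there $2\sigma^2=6h^2>\Lambda$, so that $\dot\theta<0$. Its ratio $V/V_{\rm RZA}$ can be made as large as we wish.

Thus *no finite bound depending only on mass, redshift and background holds for all domains at turnaround*. This is so even for regular growing-mode dust and for domains that are balls.

## 5 Conclusions

The zero-average-expansion volume of [5] can be bounded without perturbation theory, but only if something is known about the surroundings of the structure. Inequality (3.2) supplies that dependence through the present density of the environment. It holds for any shape and any interior, and its density function is optimal.

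For structures surrounded by voids in a balanced cell, the maximum volume is $(1-H/H_v)M/\varrho_H$, and this value is sharp. For regular isolated overdensities in Newtonian gravity, the RZA expression becomes a rigorous bound after the replacement $f\to f\delta_c$. The bound approaches the RZA value as the environment becomes uniform.

Three limitations remain. The environment must be single-stream and irrotational, so multi-stream filaments have to be counted as part of the structure. In general relativity the cell term $Y_{\mathcal B}$ need not vanish, and must be retained unless its sign is known. Finally, we have not found the best constant for isolated overdensities with $\gamma>0$. When plane slabs are admitted, the infimum of their turnaround density ratio lies between $1+3/(f\delta_c)$ and $1+3/f$.
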